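\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\newenvironment{proofofclaim}{\noindent\textsc{Proof of the Claim:}}{\hfill$\Diamond$\medskip}

\newcommand{\la}{\textsc{LA}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tab}{\mathsf{T}}

\title{Linear-Time Parameterized Algorithms for List Allocation,\\
Min-Max Multiway Cut, and List Digraph Homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In \textsc{List Allocation} the vertices of a graph have to be distributed among $r$ boxes, subject to a list of allowed boxes at each vertex, so that every two boxes are joined by a prescribed number of edges. Kim, Paul, Sau, and Thilikos solved this problem in $2^{O(w^2\log w)}\cdot n^4\log n$ steps, where $w$ is the total number of edges between boxes. We give a deterministic algorithm that, after a linear-time pass over the input, needs $\min\{r,w+1\}^{O(w)}\cdot n$ steps. The dependence on $w$ is thus $2^{O(w\log w)}$ in general and single-exponential for every fixed $r$. Even for two boxes, the known techniques gave either a single-exponential or a linear bound, but not both. We also find list homomorphisms with at most $\ell$ crossing arcs to a digraph on $h$ vertices in $h^{O(\ell)}\cdot(n+m)$ steps, and we solve \textsc{Min-Max Multiway Cut} with $r$ terminals and bound $\ell$ in $2^{O(r\ell)}\cdot(n+m)$ steps. The main tool is a hierarchical decomposition that controls all cuts with at most $k$ edges and can be computed in $2^{O(k)}\cdot n$ steps on subcubic graphs.
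\end{abstract}

\section{Introduction}

Many graph partitioning problems become tractable when few edges may join different parts. Marx~\cite{Marx} showed this for \textsc{Multiway Cut} by means of important separators. The randomized contractions of Chitnis et al.~\cite{CCHPP} reach further, and Kim, Paul, Sau, and Thilikos~\cite{KPST} used them to solve a general problem, \textsc{List Allocation}, from which they derived algorithms for \textsc{Min-Max-Multiway Cut} and \textsc{List Digraph Homomorphism}.

Since then, the method of choice for such problems has been dynamic programming over the \emph{unbreakable decompositions} of Cygan et al.~\cite{CLPPS}. For cuts of size $k$, they can be computed in $2^{O(k\log k)}n^{O(1)}$ steps~\cite{CKLPPSW}, in $k^{O(k^2)}(n+m)$ steps (Korhonen~\cite{Kor}), and, with randomization, in $k^{O(k)}m\log^{O(1)}n$ steps (Anand, Lee, Long, and Saranurak~\cite{ALLS}). Very recently, Anand, Kipouridis, and W\k{e}grzycki~\cite{AKW} and, independently, Kumabe~\cite{Kum} constructed edge versions of these decompositions in $2^{O(k)}n^{O(1)}$ steps. They used them to count bipartitions with at most $k$ crossing edges, and so to solve \textsc{Minimum Bisection}, within the same bound.

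In this paper we obtain a single-exponential dependence on the cut size together with a linear dependence on the size of the graph, and we allow several parts and lists. All three algorithmic theorems of~\cite{KPST} are improved. Our algorithms are deterministic and run on a word RAM with words of logarithmic length. We write $n$ and $m$ for the numbers of vertices and edges of the input graph $G$.

\subsection{Min-Max-Multiway Cut}

This problem was introduced by Svitkina and Tardos~\cite{ST}. Given $G$, a set of $r$ terminals, and an integer $\ell\geq 1$, it asks for a partition of $V(G)$ into $r$ parts, each containing one terminal and each left by at most $\ell$ edges. The algorithm of~\cite{KPST} takes $2^{O((r\ell)^2\log r\ell)}\cdot n^4\log n$ steps. A direct branching argument gives the following.

\begin{theorem}\label{thm:mmmc}
\textsc{Min-Max-Multiway Cut} can be solved in $2^{O(r\ell)}\cdot(n+m)$ steps.
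\end{theorem}

\subsection{List Digraph Homomorphism}

The input of \textsc{Bounded List Digraph Homomorphism} consists of a simple digraph $G$, a digraph $H$ on $h\geq 2$ vertices that may have loops, a list $\lambda(v)\subseteq V(H)$ for each $v\in V(G)$, and an integer $\ell\geq 1$. One looks for a homomorphism from $G$ to $H$ that respects the lists and maps at most $\ell$ arcs to non-loop arcs. The bound of~\cite{KPST} is $2^{O(\ell\log h+\ell^2\log\ell)}\cdot n^4\log n$. We remove the second term of the exponent altogether.

\begin{theorem}\label{thm:bldh}
\textsc{Bounded List Digraph Homomorphism} can be solved in $h^{O(\ell)}\cdot(n+m)$ steps.
\end{theorem}

\subsection{List Allocation}

An instance $I=(G,r,\lambda,\alpha)$ of \textsc{List Allocation} (\la) specifies $r$ boxes, a list $\lambda(v)$ of boxes for each vertex $v$, and the exact number $\alpha(i,j)$ of edges that must join boxes $i$ and $j$. The parameter is $w=\sum_{i<j}\alpha(i,j)$, and we exclude the trivial case $w=0$. The main theorem of~\cite{KPST} solves \la\ in $2^{O(w^2\log w)}\cdot n^4\log n$ steps. Our main result is the following, where $|I|$ is the length of the input.

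\begin{theorem}\label{thm:la}
\textsc{List Allocation} can be solved in $O(|I|)+\min\{r,w+1\}^{O(w)}\cdot n$ steps. In particular, it can be solved in $O(|I|)+2^{O(w\log w)}\cdot n$ steps, and in $O(|I|)+2^{O(w)}\cdot n$ steps for every fixed $r$.
\end{theorem}

We know of no earlier improvement of~\cite{KPST} for \la\ itself. One would expect the decompositions of~\cite{CKLPPSW,ALLS} to give a factor $2^{O(w\log w)}$, but not in linear time, and the single-exponential algorithms of~\cite{AKW,Kum} treat two parts with an unspecified polynomial factor. Theorem~\ref{thm:la} is new already for $r=2$ without lists. In that case it finds a cut with exactly $w$ edges, and hence tests whether the edge connectivity is at most $k$ in $O(m)+2^{O(k)}n$ steps. The linear-time algorithm of~\cite{Kor} has the factor $k^{O(k^2)}$.

The dependence on the size of the input is optimal. We do not obtain a factor $2^{O(w)}$ for unbounded $r$. In Section~\ref{sec:further} we show that this would require a new algorithm for binary constraint satisfaction.

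Several of our ingredients come from earlier work. The recursion that shrinks a graph by a sparse certificate and a matching, and then repairs the decomposition, is due to Korhonen~\cite{Kor}, who builds on Bodlaender~\cite{Bod}. So is the use of well-linked sets in this context. Enumerating important separators locally, in order to pass from exponential to linear unbreakability, is the approach of~\cite{ALLS}. Our product formula is a multiplicative form of the cluster expansion principle (see~\cite{PR}), which~\cite{AKW,Kum} combined with important cuts to process the bags of a decomposition. The new parts are a short incremental construction that makes the recursion single-exponential for edge cuts, a treatment of lists, whose zero weights prevent a direct use of the expansion, and the linear-time implementation of the dynamic programming.

\section{Preliminaries and the definition of \textsc{List Allocation}}

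\subsection{Definitions about graphs}

We write $[r]=\{1,\ldots,r\}$ and $\|G\|=|V(G)|+|E(G)|$. Graphs are loopless and may have parallel edges. Contraction keeps parallel edges and discards loops, and we identify a vertex of a contracted graph with the set of vertices it stands for. A graph is \emph{subcubic} if its maximum degree is at most $3$.

Let $Y\subseteq V(G)$ and $\overline Y=V(G)\setminus Y$. We denote by $\delta_G(Y)$ the set of edges between $Y$ and $\overline Y$, and we call $d_G(Y)=|\delta_G(Y)|$ the \emph{boundary size} of $Y$. The set of vertices of $Y$ with a neighbor in $\overline Y$ is $\partial Y$, and $e(X,Y)$ is the number of edges between disjoint sets $X$ and $Y$. We omit the subscript $G$ when possible. The set $Y$ \emph{splits} $C$ if both $C\cap Y$ and $C\setminus Y$ are non-empty. It is \emph{connected} if $G[Y]$ is, and it is \emph{$X$-rooted} if $X\subseteq Y$ and every component of $G[Y]$ meets $X$.

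For disjoint $X,P\subseteq V(G)$, an \emph{$(X,P,j)$-set} is an $X$-rooted set $Y$ with $Y\cap P=\emptyset$ and $d(Y)\leq j$. A set $I$ \emph{dominates} $Y$ if $Y\subseteq I$ and $d(I)\leq d(Y)$. An \emph{$(X,P,j)$-cover} is a family of at most $4^j$ $(X,P,j)$-sets such that every $(X,P,j)$-set is dominated by a member. The $X$-sides of the important $(X,P)$-cuts of size at most $j$ form such a family.

\begin{proposition}[\cite{Marx,CLL}, see {\cite[Section~8.2]{book}}]\label{prop:imp}
For $j\geq 1$, an $(X,P,j)$-cover can be computed in $2^{O(j)}\|G\|$ steps.
\end{proposition}

\begin{proposition}[Nagamochi and Ibaraki~\cite{NI}]\label{prop:ni}
Given $G$ and $j\geq1$, one can find in $O(\|G\|)$ steps a spanning subgraph $G'$ with at most $jn$ edges such that the ends of every edge in $E(G)\setminus E(G')$ are joined in $G'$ by $j$ edge-disjoint paths. If $G$ is simple, these paths can be chosen internally vertex-disjoint.
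\end{proposition}

\subsection{The list allocation problem}

Let $\lambda:V(G)\to 2^{[r]}$. A \emph{labeling} is a map $\chi:V(G)\to[r]$, and it is a \emph{$\lambda$-labeling} if $\chi(v)\in\lambda(v)$ for all $v$. An edge is \emph{crossing} if its ends have different labels. When we contract a set of vertices, its list is the intersection of their lists.

\begin{center}
\fbox{\begin{minipage}{13.5cm}
\textsc{List Allocation} (\la)\\
\textsl{Input:} A graph $G$, an integer $r$, lists $\lambda:V(G)\to2^{[r]}$, and $\alpha:\binom{[r]}{2}\to\mathbb{Z}_{\geq0}$.\\
\textsl{Output:} A $\lambda$-labeling $\chi$ with $e(\chi^{-1}(i),\chi^{-1}(j))=\alpha(i,j)$ for all $i<j$, or the answer that there is none.
\end{minipage}}
\end{center}

We solve a weighted counting version. Let $R$ be a commutative ring with an ideal $\mm$ such that $\mm^{k+1}=0$. Every vertex $v$ has weights $a_v(i)$, $i\in[r]$, which are units of $R$ given with their inverses. Every edge $e=uv$, oriented arbitrarily, has weights $b_e(i,j)$ with $b_e(i,i)=1$ and $b_e(i,j)\in\mm$ for $i\neq j$. The \emph{weight} of a labeling $\chi$ is
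\[
\prod_{v\in V(G)}a_v(\chi(v))\prod_{e=uv\in E(G)}b_e(\chi(u),\chi(v)).
\]
It is zero if more than $k$ edges are crossing. Let $Z(G,\lambda)$ be the total weight of all $\lambda$-labelings.

\begin{theorem}\label{thm:count}
For $r\geq2$ and $k\geq1$, the value $Z(G,\lambda)$ can be computed in $r^{O(k)}\|G\|$ steps, where an addition, subtraction, or multiplication in $R$ counts as one step.
\end{theorem}

\section{Main reductions}

In this section we derive Theorems~\ref{thm:bldh} and~\ref{thm:la} from Theorem~\ref{thm:count}, and we prove Theorem~\ref{thm:mmmc}.

\subsection{List Allocation}

\begin{lemma}\label{lem:find}
Let $G$ be connected, let all vertex weights be $1$, and let each $b_e(i,j)$ with $i\neq j$ be $0$ or an indeterminate. Given a monomial $M$ of degree at most $k$, one can find a $\lambda$-labeling of weight $M$, or decide that none exists, in $r^{O(k)}\|G\|$ steps.
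\end{lemma}

\begin{proof}
As $G$ is connected, at most $(m+1)^kr^{k+1}$ labelings have at most $k$ crossing edges. Let $2^b$ be the least power of two above this number. Let $R$ be the polynomial ring over $\mathbb{Z}/2^b\mathbb{Z}$ modulo all monomials that do not divide $M$, and let $\mm$ be generated by the indeterminates. An element of $R$ has at most $2^k$ coefficients of $O(k)$ words each, so a ring operation takes $2^{O(k)}$ steps. The coefficient of $M$ in $Z(G,\lambda)$ is the number of solutions, so Theorem~\ref{thm:count} decides whether one exists.

To find a solution when $m>k$, divide the edges into $k+1$ groups of nearly equal size. A solution has no crossing edge in some group. So we contract each group in turn, test the resulting instance, and continue with one that has a solution. The number of edges drops by a factor $1-\frac1{2k+2}$, hence all rounds together cost $O(k^2)$ times the bound for the first test. When $m\leq k$ we try all labelings.
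\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:la}]
Apply Proposition~\ref{prop:ni} with $j=w$. The ends of an edge outside $G'$ are joined by $w+1$ edge-disjoint paths in $G$, so this edge is not crossing in any solution. After contracting all such edges we have $m\leq wn$.

Call a box $i$ \emph{active} if $\alpha(i,j)>0$ for some $j$. There are at most $\min\{r,2w\}$ active boxes. A component of $G$ can be placed without crossing edges if and only if its lists have a common element, which we test for all components in $O(|I|)$ steps. A component with a crossing edge uses only active boxes. For each component and each of the fewer than $2^w$ functions $\alpha'$ with $0\neq\alpha'\leq\alpha$, we apply Lemma~\ref{lem:find} to the active boxes, with $k=w$, $b_e(i,j)=x_{\{i,j\}}$, and $M=\prod_{i<j}x_{\{i,j\}}^{\alpha'(i,j)}$. It remains to choose a realizable function for each component so that the sum is $\alpha$. As in~\cite{KPST}, dynamic programming does this in $2^{O(w)}$ steps per component.
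\end{proof}

Vertex weights are not needed above, but they allow size constraints. For instance, take $r=2$, $a_v(1)=z$, $a_v(2)=1$, and crossing weights $x$, and compute modulo $x^{k+1}$, $z^{n+1}-1$, and $2^b$. With the same contraction and the same treatment of components, and with fast polynomial multiplication, Theorem~\ref{thm:count} decides \textsc{Minimum Bisection} on simple graphs in $2^{O(k)}n^2\log^{O(1)}n$ steps.

\subsection{List Digraph Homomorphism}

\begin{proof}[Proof of Theorem~\ref{thm:bldh}]
As in~\cite{KPST}, we subdivide the arcs. The labels are the vertices and the non-loop arcs of $H$, so $r\leq h^2$. Replace every arc $(u,v)$ of $G$ by a path $u,z_{uv},v$. The list of $z_{uv}$ consists of the vertices of $H$ that have a loop and of all non-loop arcs. If $z_{uv}$ has label $(i,j)$, then the edge $uz_{uv}$ has weight $x$ when $u$ has label $i$, and the edge $z_{uv}v$ has weight $x$ when $v$ has label $j$. All other crossing weights are $0$.

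The list labelings of weight $x^{2c}$ correspond bijectively to the list homomorphisms that map exactly $c$ arcs to non-loop arcs. For each component, Lemma~\ref{lem:find} with $k=2\ell$ finds the least feasible $c\leq\ell$ and a homomorphism attaining it. The instance has a solution if and only if these values exist and sum to at most $\ell$.
\end{proof}

\subsection{Min-Max-Multiway Cut}

\begin{proof}[Proof of Theorem~\ref{thm:mmmc}]
Let $T=\{t_1,\ldots,t_r\}$ be the set of terminals. Components without terminals can be added to any part, so we assume that there are none.

It suffices to find sets $A_1,\ldots,A_r$ with union $V(G)$ such that $A_i\cap T=\{t_i\}$ and $d(A_i)\leq\ell$. This is the uncrossing argument of~\cite{ST} (see also~\cite{LM}). Since $d(A_i\setminus A_j)+d(A_j\setminus A_i)\leq d(A_i)+d(A_j)$, we can remove $A_i\cap A_j$ from one of the two sets without increasing its boundary size. One pass over all pairs gives a partition.

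For each $i$ we branch on a member $I_i$ of a $(\{t_i\},T\setminus\{t_i\},\ell)$-cover. Then, as long as the chosen sets miss some vertex, we fix such a vertex $u$ and branch on an integer $j\geq1$ and on a member of a $(\{u\},T,j)$-cover. The sum of the integers $j$ is kept at most $r\ell$. There are at most $2^s4^s$ sequences of such choices with sum $s$, so the search tree has $2^{O(r\ell)}$ nodes. When all vertices are covered, we try to assign the at most $r\ell$ additional sets to the terminals so that, for each $i$, the boundary sizes of $I_i$ and of the sets assigned to $t_i$ sum to at most $\ell$. Dynamic programming over subsets does this in $2^{O(r\ell)}$ steps. If it succeeds, the unions are the required sets $A_i$.

Suppose that a solution exists, and call the components of its parts \emph{pieces}. Consider the branch in which $I_i$ dominates the piece containing $t_i$, and each additional set dominates the piece containing $u$, with $j$ equal to the boundary size of that piece. As $u$ was not covered before, these pieces are distinct and the additional ones contain no terminal. The boundary sizes of the pieces of one part sum to at most $\ell$. So this branch exists and its assignment succeeds.
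\end{proof}

\section{A linear-time algorithm for weighted labelings}

This section proves Theorem~\ref{thm:count}. The graph can be assumed to be connected and subcubic, and the proof then has three main steps.

\begin{enumerate}
\item We compute a \emph{skeleton}, a nested family of well-linked sets in which a set of small boundary contains only $2^{O(k)}$ members of one level (Subsection~\ref{sec:skeleton}). It is obtained from a skeleton of a smaller graph by inserting the vertices one at a time.
\item We refine the skeleton to a \emph{$k$-hierarchy}, in which the bound $2^{O(k)}$ is replaced by $O(k)$ (Subsection~\ref{sec:hierarchy}).
\item We run dynamic programming over the hierarchy (Subsection~\ref{sec:dp}). At a node with many children, the table is a product of local factors (Subsection~\ref{sec:product}).
\end{enumerate}

\subsection{Some tools}

A set $C$ is \emph{well-linked} if $\max\{d(S),d(C\setminus S)\}\geq d(C)$ for every $S\subseteq C$. Equivalently,
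\[
e(S,C\setminus S)\geq\min\{e(S,\overline C),\,e(C\setminus S,\overline C)\}\qquad\text{for every }S\subseteq C.
\]
Singletons are well-linked, and in a connected graph all well-linked sets are connected. When a family of disjoint well-linked sets is fixed, we call its members \emph{atoms} and their unions \emph{blocks}.

\begin{lemma}\label{lem:round}
For every subset $Y$ of a block $A$ there is a block $Y'\subseteq A$ such that
\begin{itemize}
\item[(a)] $Y'$ contains every atom that $Y$ contains,
\item[(b)] $d(Y')\leq d(Y)$ and $d(A\setminus Y')\leq d(A\setminus Y)$, and
\item[(c)] at most $d(Y)$ edges between different atoms lie inside $Y$ but not inside $Y'$.
\end{itemize}
\end{lemma}

\begin{proof}
We treat the atoms $C$ split by $Y$ one after the other. One of the sets $S\in\{C\cap Y,C\setminus Y\}$ satisfies $e(S,\overline C)\leq e(S,C\setminus S)$, and we move $S$ to the other side of the partition $(Y,A\setminus Y)$. Each of the two boundaries loses $e(S,C\setminus S)$ edges and gains at most $e(S,\overline C)$. At most $e(S,\overline C)\leq e(S,C\setminus S)$ edges between atoms cease to lie inside $Y$, and the numbers $e(S,C\setminus S)$ sum to at most the original value of $d(Y)$.
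\end{proof}

The next lemma is a local version of Proposition~\ref{prop:imp}. A randomized algorithm for vertex separators with a better dependence on $Q$ is given in~\cite{ALLS}. We need a deterministic one without logarithmic factors.

\begin{lemma}\label{lem:local}
Let $x\notin P$ and $j\geq 1$. Suppose that the vertices outside $P$ have degree at most $\Delta$ and that every $(\{x\},P,j)$-set has at most $Q$ vertices. Given adjacency lists and a constant-time membership test for $P$, an $(\{x\},P,j)$-cover can be computed in $4^j(j+Q+\Delta)^{O(1)}$ steps.
\end{lemma}

\begin{proof}
Consider pairs $(X,F)$ where $F\subseteq E(G)$, $x\in X\subseteq\overline P$, and $X$ is connected in $G-F$. Put
\[
c(X,F)=\min\{|F|+d_{G-F}(Y): X\subseteq Y\subseteq\overline P\}.
\]
The minimum is attained by a set that is connected in $G-F$. If $c(X,F)\leq j$, this set has at most $Q$ vertices.

To compute $\min\{c(X,F),j+1\}$, give the edges of $G-F$ capacity $Q+1$. Join every vertex to a new sink by an arc of capacity $1$, or of infinite capacity if the vertex is in $P$. The maximum flow from $X$ to the sink has value $\min_Y((Q+1)d_{G-F}(Y)+|Y|)$. Divided by $Q+1$ and rounded down, this is at least $c(X,F)-|F|$, with equality if $c(X,F)\leq j$. So $(Q+1)(j+1)$ unit augmentations suffice. Each search for an augmenting path stops at the first vertex whose arc to the sink is not saturated, and therefore scans at most $(Q+1)(j+1)$ vertices.

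The algorithm starts with $(\{x\},\emptyset)$. It discards $(X,F)$ if $c(X,F)>j$. Otherwise, it outputs $X$ if $\delta(X)\subseteq F$, and if not it picks an edge $e=ab\in\delta(X)\setminus F$ with $a\in X$. If $b\notin P$ and $c(X\cup\{b\},F)=c(X,F)$, it continues with $(X\cup\{b\},F)$. In the remaining case it branches into $(X,F\cup\{e\})$ and, if $b\notin P$, into $(X\cup\{b\},F)$. Every branching increases $c(X,F)+|F|$, which is at most $2j$ for pairs that are not discarded. So there are at most $4^j$ outputs, and the depth is at most $Q+j$.

Let $Y_0$ be an $(\{x\},P,j)$-set. We follow one branch and maintain a set $Y$, initially $Y_0$, that is connected in $G-F$ and satisfies $X\cup Y_0\subseteq Y\subseteq\overline P$ and $|F|+d_{G-F}(Y)\leq d(Y_0)$. At a branching we take the branch that agrees with $Y$. At any other step some minimizer $Y^*$ for $c(X,F)$ contains $b$ and is connected in $G-F$. We replace $Y$ by $Y\cup Y^*$, which by submodularity does not increase $d_{G-F}(Y)$. At the end $\delta(X)\subseteq F$, so $Y=X$, and the output dominates $Y_0$.
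\end{proof}

We also need a simple mimicking network (compare~\cite{CDL}). Let $H$ be a graph, $\Gamma\subseteq V(H)$, and $\cS$ a non-empty family of subsets of $V(H)$. To \emph{trim $H$ with respect to $(\Gamma,\cS,j)$}, compute an $(S\cup X,\Gamma\setminus X,j)$-cover for all $S\in\cS$ and all $X$ with $S\cap\Gamma\subseteq X\subseteq\Gamma$. Then contract every edge that has no end in $\Gamma$ and leaves no member of these covers. The definition and Proposition~\ref{prop:imp} give the following.

\begin{observation}\label{obs:trim}
Trimming takes $2^{O(j+|\Gamma|)}|\cS|\cdot\|H\|$ steps and leaves $2^{O(j+|\Gamma|)}|\cS|$ edges, apart from those incident with $\Gamma$. If $S\in\cS$ and $Y$ is an $(S\cup(Y\cap\Gamma))$-rooted set with $d_H(Y)\leq j$, then $Y$ is dominated in $H$ by a set $I$ that is rooted at the same set, is a union of vertices of the trimmed graph, and satisfies $I\cap\Gamma=Y\cap\Gamma$.
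\end{observation}

\subsection{Skeletons}\label{sec:skeleton}

In this subsection $G$ is connected and subcubic, $K\geq3$, and $s=8(K+1)$. A set $Y$ is \emph{light} if $d(Y)\leq K$.

A \emph{skeleton} of $G$ is a rooted tree with vertex set $V(G)$ that has the following properties, where $A_v$ consists of $v$ and its descendants.
\begin{itemize}
\item[(S1)] Every $A_v$ is light and well-linked.
\item[(S2)] Every light subset of $A_v\setminus\{v\}$ contains $A_u$ for at most $2^K$ children $u$ of $v$.
\end{itemize}
A \emph{guide} of $G$ is a rooted tree together with a partition of $V(G)$ into non-empty sets $\beta_t$ of size at most $s$, one for each node $t$. It must have the following properties, where $D_t$ is the union of the sets $\beta_{t'}$ over the subtree rooted at $t$.
\begin{itemize}
\item[(G1)] Every $D_t$ is connected and $d(D_t)\leq2K$.
\item[(G2)] Every light subset of $D_t\setminus\beta_t$ contains $D_{t'}$ for at most $2^K$ children $t'$ of $t$.
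\end{itemize}

\begin{lemma}\label{lem:shrink}
If $n>s$, one can compute in $O(n)$ steps a connected subcubic graph $G'$ with at most $(1-\Omega(1/K))n$ vertices such that any skeleton of $G'$ yields a guide of $G$ in $O(n)$ steps.
\end{lemma}

\begin{proof}
Partition $V(G)$ into connected \emph{clusters} with between $s$ and $4s$ vertices. To do so, repeatedly cut off a lowest subtree with at least $s$ vertices from a rooted spanning tree, and add the remainder to an adjacent cluster. Let $H$ be the simple graph whose vertices are the clusters, two of them being adjacent if $G$ has an edge between them. Let $H'$ be given by Proposition~\ref{prop:ni} for $H$ and $j=K+1$.

We \emph{keep} a spanning tree of each cluster and one edge of $G$ for each edge of $H'$. The kept edges form a connected spanning subgraph, and there are at most $n+(K+1)n/s=9n/8$ of them. Let $F$ be a maximal set of edges that are not kept such that each cluster is incident with at most one edge of $F$. We show that
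\begin{equation}\label{eq:double}
d_{G-F}(Y)\leq K\quad\text{implies}\quad d_G(Y)\leq2K .
\end{equation}
Say that an edge of $H'$ is \emph{cut} if its kept edge leaves $Y$. The numbers of clusters split by $Y$ and of cut edges sum to at most $K$. Let $e\in F\cap\delta_G(Y)$. If $e$ is incident with a split cluster, we charge it to that cluster. Otherwise $e$ joins clusters $C\subseteq Y$ and $C'\subseteq\overline Y$. Every path from $C$ to $C'$ in $H'$ has a split inner vertex or a cut edge, so there are no $K+1$ internally disjoint such paths. Hence $CC'$ is an edge of $H'$, it is cut, and we charge $e$ to it. Nothing is charged twice, which proves~\eqref{eq:double}.

The graph $G-F$ has $\Omega(n/K)$ vertices of degree at most $2$. This is clear if $G$ has at least $n/4$ of them. Otherwise $m\geq5n/4$, so at least $n/8$ edges are not kept. As a cluster is incident with at most $12s$ edges, maximality gives $|F|\geq n/(192s)$, and the ends of the edges in $F$ have degree at most $2$ in $G-F$.

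Let $M$ be a maximal matching among the edges of $G-F$ that have an end of degree at most $2$ in $G-F$. Then $|M|=\Omega(n/K)$, and $G'=(G-F)/M$ is connected and subcubic. Each pair matched by $M$ is well-linked in $G-F$.

Given a skeleton of $G'$, use the same tree and let $\beta_t$ be the set of one or two vertices represented by $t$. Property (G1) follows from (S1) and~\eqref{eq:double}. A light subset $Y$ of $D_t\setminus\beta_t$ is also light in $G-F$. Apply Lemma~\ref{lem:round} in $G-F$, with the sets $\beta_{t'}$ as atoms. This gives a light subset of $A_t\setminus\{t\}$ in $G'$ that contains every set $D_{t'}$ contained in $Y$. So (G2) follows from (S2).
\end{proof}

\begin{lemma}\label{lem:improve}
Given a guide of $G$, a skeleton of $G$ can be computed in $2^{O(K)}n$ steps.
\end{lemma}

\begin{proof}
We first describe a construction that works for any order of the vertices, and then we use the guide to implement it.

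\medskip\noindent\emph{The construction.}
The vertices are \emph{inserted} one at a time. We maintain a partition of the set $U$ of inserted vertices into light well-linked atoms. Let $\nu(Y)$ be the number of atoms in a block $Y$, and call $Y$ \emph{fat} if it is light and $\nu(Y)>2^{d(Y)}$. Between two insertions no block will be fat.

To insert a vertex $v$ other than the last one, create the atom $C^*=\{v\}$. While a fat block exists, choose one, say $A$, with minimum $d(A)$ and, subject to this, maximum $\nu(A)$. Merge its atoms into one new atom $C^*:=A$. When the loop ends, set $A_v=C^*$. The children of $v$ are the vertices $u$ whose atoms $A_u$ were absorbed during this insertion. The last vertex becomes the root, and its children correspond to all remaining atoms.

\begin{claim}\label{cl:fat}
Every chosen block $A$ strictly contains $C^*$, is well-linked, and is dominated by no other block. The loop is executed at most $K$ times per insertion.
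\end{claim}

\begin{proofofclaim}
A block that avoids $C^*$ existed before the insertion, with the same atoms, so it is not fat. Neither is $C^*$ itself. If $A$ is not well-linked, Lemma~\ref{lem:round}(b) gives a partition of $A$ into two blocks with boundary sizes less than $d(A)$. They are not fat, so $\nu(A)\leq2\cdot2^{d(A)-1}$, a contradiction. Another block that dominates $A$ would be fat and would have been preferred to $A$. In particular, the boundary sizes of the successive chosen blocks strictly increase. They lie between $1$ and $K$, because $G$ is connected and $U\neq V(G)$.
\end{proofofclaim}

This proves (S1). A light union of sets $A_u$, for children $u$ of $v$, was a block just before $v$ was inserted, so it has at most $2^K$ atoms. Together with Lemma~\ref{lem:round} this proves (S2).

\medskip\noindent\emph{The implementation.}
We process the guide bottom-up. At node $t$ we insert all vertices of $D_t\setminus\partial D_t$ that are not yet inserted, and those in $\beta_t$ come last. For a descendant $t'$ of $t$ we have $D_{t'}\cap\partial D_t\subseteq\partial D_{t'}$, so no vertex of $\partial D_t$ has been inserted. Hence every connected subset of $U$ that contains the current vertex lies in $D_t\setminus\partial D_t$.

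At node $t$ we work in a contraction $H_t$ of $G[D_t]$, whose vertices we call \emph{cells}. A cell is either a single vertex that is not yet inserted or a connected block, in which case we store the list and the number of its atoms. Initially $H_t$ consists of $\beta_t$, the graphs left by the children of $t$, and the edges of $G$ between these. Each new atom is contracted to a cell, as Claim~\ref{cl:cells} permits. When all insertions at a non-root node $t$ are done, we trim $H_t$ with respect to $(\partial D_t,\{\emptyset\},K)$ and leave the result to the parent. By (G1) and Observation~\ref{obs:trim}, this graph is connected and has $2^{O(K)}$ edges.

\begin{claim}\label{cl:cells}
Every block $A$ that the construction may choose is a union of cells.
\end{claim}

\begin{proofofclaim}
By induction we may assume that all earlier atoms were unions of cells when they were formed. Suppose that $A$ splits some present or former cell, and let $C$ be the earliest such cell. Atoms only grow, so $C$ was not created as an atom. Thus it was created by trimming $H_{t'}$ for some node $t'$. By the choice of $C$, the set $A\cap D_{t'}$ is a union of the cells that $H_{t'}$ had just before it was trimmed.

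The block $A$ is connected, being well-linked, and it contains the current vertex, which is not in $D_{t'}\setminus\partial D_{t'}$. So every component of $A\cap D_{t'}$ meets $\partial D_{t'}$. Observation~\ref{obs:trim} gives a set $I$ that dominates $A\cap D_{t'}$ in $G[D_{t'}]$, agrees with $A$ on $\partial D_{t'}$, and splits no cell of the trimmed graph. Then $C\subseteq I$, $A\cup I\subseteq U$, and $d(A\cup I)\leq d(A)$.

An atom formed after $C$ either contains $C$ or avoids it, and the former is impossible because the block $A$ splits $C$. So $C$ is still a block. Lemma~\ref{lem:round}, applied to $A\cup I$, gives a block that contains $A\cup C$ and has boundary size at most $d(A)$. This contradicts Claim~\ref{cl:fat}.
\end{proofofclaim}

Let $P$ be the set of vertices of $H_t$ that are not yet inserted. By the two claims, every block that may be chosen is a $(\{C^*\},P,K)$-set of $H_t$ and belongs to every $(\{C^*\},P,K)$-cover. So one iteration amounts to computing a cover, comparing the values $d$ and $\nu$ of its members, and contracting one of them.

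If $t$ has $c_t$ children, then $\|H_t\|\leq2^{O(K)}(1+c_t)$, and $H_t$ has maximum degree $2^{O(K)}$. For the at most $s$ vertices in $\beta_t$ we use Proposition~\ref{prop:imp}. When any other vertex is inserted, we have $\beta_t\subseteq P$. A $(\{C^*\},P,K)$-set then contains at most $2^K$ of the sets $D_{t'}$ of the children, by (G2), and splits at most $K$ of them, as they are connected. So it has $2^{O(K)}$ cells, and Lemma~\ref{lem:local} performs the iteration in $2^{O(K)}$ steps. Assembling and trimming $H_t$ takes $2^{O(K)}(1+c_t)$ steps, the sets $\delta(D_t)$ being computed bottom-up. The guide has at most $n$ nodes, so the total is $2^{O(K)}n$.
\end{proof}

\begin{lemma}\label{lem:skeleton}
A skeleton of $G$ can be computed in $2^{O(K)}n$ steps.
\end{lemma}

\begin{proof}
If $n\leq s$, a single node is a guide. Otherwise we obtain a guide from Lemma~\ref{lem:shrink} and a recursive call on $G'$. Then we apply Lemma~\ref{lem:improve}. The graphs in the recursion have $O(Kn)$ vertices in total.
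\end{proof}

\subsection{Hierarchies}\label{sec:hierarchy}

Let $G$ be connected and subcubic. For $k\geq1$ put
\[
K=2k+3,\qquad L=4k+3,\qquad q=7L .
\]
A \emph{$k$-hierarchy} of $G$ is a rooted tree whose nodes are subsets of $V(G)$. The root is $V(G)$, the leaves are singletons, and the children of an inner node $W$ form a partition $\cP_W$ of $W$ into at least two non-empty parts. Moreover:
\begin{itemize}
\item[(H1)] Every node $W$ satisfies $d(W)\leq2L$.
\item[(H2)] If $W$ is an inner node, $Y\subseteq W$, and $d(Y)\leq d(W)/2+k$, then $\sum_{C\in\cP_W}d(Y\cap C)\leq q$.
\end{itemize}
There are fewer than $2n$ nodes. Given a partition of a set $W$, a \emph{link} is an edge of $G[W]$ between two different parts. If $\lk(Y)$ is the number of links inside $Y$, then the sum in (H2) equals $d(Y)+2\lk(Y)$.

\begin{lemma}\label{lem:group}
Let $\cA$ be a partition of $W$ into well-linked atoms of boundary size at most $j$, given with their boundaries. Suppose that every block of boundary size at most $j$ has at most $Q$ atoms. In $2^{O(j)}Q^{O(1)}|\cA|$ steps one can find a partition $\cP$ of $W$ into blocks of boundary size at most $j$ such that $\sum_{C\in\cP}d(Y\cap C)\leq7d(Y)$ for all $Y\subseteq W$ with $d(Y)\leq j$.
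\end{lemma}

\begin{proof}
We work in the graph in which every atom is contracted, and we start with $\cP=\cA$.

Suppose that a block $I$ satisfies $d(I)\leq j$ and $\lk(I)>2d(I)$. Set $I'=I$. While some $C\in\cP$ satisfies $e(C\cap I',\overline C)<e(C\cap I',C\setminus I')$, remove $C\cap I'$ from $I'$. As in the proof of Lemma~\ref{lem:round}, $d(I')$ does not increase and at most $d(I)$ links are lost altogether. So in the end $\lk(I')>d(I')$. Now replace every part $C$ by $C\setminus I'$, discard empty parts, and add $I'$ as a new part. We have
\[
d(C\setminus I')=d(C)+e(C\cap I',C\setminus I')-e(C\cap I',\overline C)\leq d(C),
\]
so all parts still have boundary size at most $j$. This \emph{improvement} destroys $\lk(I')$ links and creates at most $d(I')$. Hence there are at most $j|\cA|$ improvements. Each of them inspects only the atoms in $I$ and their edges.

We keep a queue that initially holds all atoms. For the next atom $a$ we compute an $(\{a\},\overline W,j)$-cover by Lemma~\ref{lem:local}. If a member $I$ has $\lk(I)>2d(I)$, we perform an improvement and put $a$ and the ends of the new links into the queue. The queue is empty after $O(j^2|\cA|)$ rounds.

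At that point, let $Y$ be a connected block with $d(Y)\leq j$ and $\lk(Y)>0$. Let $a$ be an end of the most recently created link inside $Y$. When $a$ was examined for the last time, all present links inside $Y$ existed and no improvement was made. Some member of the cover dominates $Y$, so $\lk(Y)\leq2d(Y)$. Summing over components extends this to all blocks with $d(Y)\leq j$. By Lemma~\ref{lem:round}(b) and (c), we get $\lk(Y)\leq3d(Y)$ for all $Y\subseteq W$ with $d(Y)\leq j$, as required.
\end{proof}

\begin{lemma}\label{lem:hierarchy}
A $k$-hierarchy of $G$, with the boundaries of its nodes, can be computed in $2^{O(k)}n$ steps.
\end{lemma}

\begin{proof}
Compute a skeleton by Lemma~\ref{lem:skeleton}, and compute the sets $\delta(A_v)$ bottom-up. Starting from $V(G)$, we apply two rules.

A node $A_v\neq\{v\}$ gets the children $\{v\}$ and $W=A_v\setminus\{v\}$. We partition $W$ by Lemma~\ref{lem:group}, with the sets $A_u$ of the children of $v$ as atoms, $j=K$, and $Q=2^K$. This is allowed by (S1) and (S2). Since $d(W)/2+k\leq(K+3)/2+k=K$, property (H2) holds at $W$. Every part has at most $2^K$ atoms.

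A part that is a single atom is handled by the first rule. Any other part $C$ gets as children one of its atoms $A_u$ and $W=C\setminus A_u$. We partition $W$ by Lemma~\ref{lem:group}, with its atoms, $j=L$, and $Q=2^K$. As $d(C)\leq L$, we have $d(W)/2+k\leq(L+K)/2+k=L$, so (H2) holds at $W$ again.

In both rules the parts become the children of $W$, unless there is only one part, in which case $W$ itself is treated as that part. Property (H1) is clear. The nodes $A_v$ and $C$ above have two children joined by at most $K$ edges, so there the sum in (H2) is at most $L/2+k+2K\leq q$. The first rule costs $2^{O(k)}$ steps per child of $v$. The second costs $2^{O(k)}$ steps and is applied fewer than $n$ times.
\end{proof}

\subsection{A product formula}\label{sec:product}

Let $R$ be a commutative ring with an ideal $\mm$ such that $\mm^{k+1}=0$. Let $H$ be a graph, $N\subseteq V(H)$, and $\omega:2^N\to R$. Assume that $\omega(\emptyset)=1$, that $\omega(Y)$ is nilpotent and belongs to $\mm^{d_H(Y)}$ for all $Y\neq\emptyset$, and that $\omega(Y\cup Y')=\omega(Y)\omega(Y')$ whenever $Y$ and $Y'$ are disjoint and no edge joins them. Then $\Omega(S)=\sum_{Y\subseteq S}\omega(Y)$ is a unit for all $S\subseteq N$.

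Fix a set $\Pi\subseteq N$ and a unit $a$. For $X\subseteq\Pi$ put
\[
f(X)=a\cdot\Omega\bigl(X\cup(N\setminus\Pi)\bigr),\qquad
\Phi(X)=\prod_{X'\subseteq X}f(X')^{(-1)^{|X\setminus X'|}} .
\]
The next lemma is the counterpart, for arbitrary rings, of the logarithmic identities in~\cite{AKW,Kum}.

\begin{lemma}\label{lem:product}
Let $\cX\subseteq2^\Pi$ contain $\emptyset$, and let it contain $Y\cap\Pi$ for every connected $Y\subseteq N$ with $d_H(Y)\leq k$. Then $f(\Pi)=\prod_{X\in\cX}\Phi(X)$.
\end{lemma}

\begin{proof}
By M\"obius inversion in the group of units, there are unique units $\varphi(Y)$, $\emptyset\neq Y\subseteq N$, with $\Omega(S)=\prod_{\emptyset\neq Y\subseteq S}\varphi(Y)$ for all $S\subseteq N$. We prove two facts by induction on $|Y|$.

First, $\varphi(Y)=1$ if $Y$ is disconnected. Partition $Y$ into non-empty sets $Y_1,Y_2$ with no edge between them. Since $\Omega(Y)=\Omega(Y_1)\Omega(Y_2)$, the product of $\varphi$ over all subsets of $Y$ that meet both $Y_1$ and $Y_2$ is $1$. By induction, all its factors other than $\varphi(Y)$ are $1$.

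Second, $\psi(Y):=\varphi(Y)-1$ belongs to $\mm^{d_H(Y)}$. Expanding $\Omega(S)=\prod(1+\psi(Y'))$ and applying additive M\"obius inversion gives
\[
\omega(Y)=\sum_{\mathcal F}\ \prod_{Y'\in\mathcal F}\psi(Y'),
\]
where $\mathcal F$ ranges over the families of non-empty sets with union $Y$. The families that contain $Y$ contribute $\psi(Y)\prod_{\emptyset\neq Y'\subsetneq Y}\varphi(Y')$, which is $\psi(Y)$ times a unit. Every other family satisfies $\sum_{Y'\in\mathcal F}d_H(Y')\geq d_H(Y)$, so by induction its term lies in $\mm^{d_H(Y)}$. As $\omega(Y)$ lies there too, so does $\psi(Y)$.

Hence $\varphi(Y)=1$ unless $Y$ is connected and $d_H(Y)\leq k$. Finally, $f(X)$ is $a$ times the product of the $\varphi(Y)$ with $Y\cap\Pi\subseteq X$. So for $X\neq\emptyset$, $\Phi(X)$ is the product of the $\varphi(Y)$ with $Y\cap\Pi=X$, and it equals $1$ if $X\notin\cX$. The lemma follows from $f(\Pi)=\prod_{X\subseteq\Pi}\Phi(X)$.
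\end{proof}

\subsection{The dynamic programming}\label{sec:dp}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
As $Z$ is multiplicative over components, we assume that $G$ is connected and has an edge. Replace every vertex $v$ by a path with one vertex for each edge at $v$, and attach these edges to distinct vertices of the path. All vertices of the path get the list $\lambda(v)$. One of them gets the weights $a_v$ and the others get weight $1$. The edges of the path get crossing weight $0$. This preserves $Z$, so we may assume that $G$ is subcubic.

A labeling of non-zero weight uses at most $k+1$ labels. By inclusion--exclusion, the labelings that use exactly the labels in $S$ have total weight $\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}Z(G,\lambda\cap S')$, where $\lambda\cap S'$ restricts all lists to $S'$. At the cost of a factor $r^{O(k)}$ we may therefore assume that $r\leq k+1$. Compute a $k$-hierarchy by Lemma~\ref{lem:hierarchy}.

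\medskip\noindent\emph{The tables.}
For a list function $\mu$ and a label $i$, let $\mu^i(v)=\mu(v)$ if $i\in\mu(v)$, and $\mu^i(v)=\{i\}$ otherwise. For $J\subseteq[r]$ let $B_J=\{v:J\not\subseteq\lambda(v)\}$. For $j\in J$ let $\lambda_{J,j}$ be equal to $\{j\}$ on $B_J$ and to $\lambda$ elsewhere. Let $\Lambda$ consist of $\lambda$ and all the functions $\lambda_{J,j}$, so that $|\Lambda|=2^{O(k)}$. We have
\[
\lambda^i=\lambda_{\{i\},i},\qquad(\lambda_{J,j})^j=\lambda_{J,j},\qquad(\lambda_{J,j})^i=\lambda_{J\cup\{i\},i}\quad(i\neq j).
\]
Thus $\mu^i\in\Lambda$ for all $\mu\in\Lambda$. In these three cases the set $\{v:i\notin\mu(v)\}$ equals $B_{\{i\}}$, $B_\emptyset$, and $B_{J\cup\{i\}}$, respectively.

For every node $W$, every $\mu\in\Lambda$, and every $\sigma:\partial W\to[r]$, we compute the total weight $\tab^\mu_W(\sigma)$ of the $\mu$-labelings of $G[W]$ that extend $\sigma$. By (H1) there are $r^{O(k)}$ entries per node. The leaves are trivial, and the entry for $\lambda$ at the root is $Z(G,\lambda)$. It suffices to compute one entry of an inner node $W$ in $r^{O(k)}|\cP_W|$ steps.

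The \emph{ports} of $W$ are the vertices of $\bigcup_{C\in\cP_W}\partial C$. They include $\partial W$. For a labeling $\tau$ of the ports, the $\mu$-labelings of $G[W]$ that extend $\tau$ have total weight
\[
g^\mu(\tau)=\prod_{C\in\cP_W}\tab^\mu_C(\tau|_{\partial C})\prod_{\text{links }e=uv}b_e(\tau(u),\tau(v)).
\]
A set $Y$ as in (H2) contains at most $q$ ports and meets at most $q$ children.

\medskip\noindent\emph{Small contractions of the nodes.}
For every node $W\neq V(G)$ we compute, bottom-up, a contraction $H_W$ of $G[W]$ in which the vertices of $\partial W$ remain uncontracted. For a leaf, $H_W=G[W]$. For an inner node, let $\widehat H_W$ consist of the graphs $H_C$, $C\in\cP_W$, and the links. We obtain $H_W$ by trimming $\widehat H_W$ with respect to $(\partial W,\cS,k)$. Here $\cS$ contains, for each $J\subseteq[r]$, the set of vertices of $\widehat H_W$ that meet $B_J$. These sets can be read off the intersected lists.

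Every component of $G[W]$ meets $\partial W$, so $\|H_W\|=2^{O(k)}$ by Observation~\ref{obs:trim}. Hence $\widehat H_W$ has size $2^{O(k)}|\cP_W|$ and maximum degree $2^{O(k)}$. All these graphs are computed in $2^{O(k)}n$ steps.

\begin{claim}\label{cl:mimic}
Let $W\neq V(G)$ be an inner node, $X$ a set of its ports, and $J\subseteq[r]$. Every $(X\cup(B_J\cap W))$-rooted set $Y\subseteq W$ with $d_{G[W]}(Y)\leq k$ is dominated in $G[W]$ by a union of vertices of $\widehat H_W$ that is rooted at the same set and contains the same ports.
\end{claim}

\begin{proofofclaim}
For each child $C$, the set $Y\cap C$ is rooted at $(Y\cap\partial C)\cup(B_J\cap C)$ and has boundary size at most $k$ in $G[C]$. It is dominated in $G[C]$ by a union $I_C$ of vertices of $H_C$ that is rooted at the same set and agrees with $Y$ on $\partial C$. This is trivial if $C$ is a leaf, and otherwise it follows from induction and Observation~\ref{obs:trim}. The union of the sets $I_C$ is left by the same links as $Y$, and each of its components meets $Y$. So it has the required properties.
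\end{proofofclaim}

\noindent\emph{Computing an entry.}
Fix $W$, $\mu$, and $\sigma$. We assume that $\sigma$ respects $\mu$, as otherwise the entry is $0$. If there are at most $3q$ ports, we sum $g^\mu(\tau)$ over all $\tau$ that extend $\sigma$. By (H2) with $Y=V(G)$, this case includes the root. From now on there are more than $3q$ ports.

A label \emph{owns} an edge of $\delta(W)$ if $\sigma$ gives this label to the end of the edge in $W$. Suppose that no label owns more than half of $\delta(W)$. By repeatedly merging the two groups that own the fewest edges, we can divide the labels into at most three groups, none of which owns more than half. In an extension of $\sigma$ with at most $k$ crossing edges, the preimage of each group would satisfy the hypothesis of (H2). Then there would be at most $3q$ ports. So there is no such extension, and the entry is $0$.

Now let $i$ own more than half of $\delta(W)$, and put
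\[
P=\sigma^{-1}(i),\qquad B=(\partial W\setminus P)\cup\{v\in W:i\notin\mu(v)\}.
\]
These sets are disjoint. By (H2),
\begin{equation}\label{eq:few}
\begin{gathered}
\text{every $Y\subseteq W\setminus P$ with $d_{G[W]}(Y)\leq k$}\\
\text{contains at most $q$ ports and meets at most $q$ children.}
\end{gathered}
\end{equation}
We would like to expand around the constant labeling $i$, but the vertices of $B$ forbid it. So we treat all of $B$ as one vertex, allow it to take the label $i$, and mark the labelings in which it does not.

Let $H$ be obtained from $G[W]$ by identifying $B$ to one vertex $\star$, which is a new isolated vertex if $B=\emptyset$. Let $N=V(H)\setminus P$. For $Y\subseteq N$ let $\widehat Y\subseteq W$ be the set it represents. We work in $R[\varepsilon]/(\varepsilon^2)$, with the ideal generated by $\mm$, and we put $a=\prod_{v\in W}a_v(i)$. Consider the labelings of $G[W]$ that give the label $i$ to all vertices outside $\widehat Y$, give each $v\in\widehat Y$ a label in $\mu(v)\setminus\{i\}$, and agree with $\sigma$ on $\widehat Y\cap\partial W$. Let $\omega(Y)$ be their total weight, divided by $a$, and multiplied by $\varepsilon$ if $\star\in Y$.

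The assumptions of Subsection~\ref{sec:product} hold. Multiplicativity follows from $b_e(i,i)=1$. All edges of $G[W]$ that leave $\widehat Y$ are crossing, so $\omega(Y)\in\mm^{d_H(Y)}$. A non-empty set $Y$ either contains $\star$, or avoids $\partial W$ and then has $d_H(Y)=d_G(Y)\geq1$. In both cases $\omega(Y)$ is nilpotent.

Let $\Pi$ consist of $\star$ and the ports outside $B\cup P$. Then $\tab^\mu_W(\sigma)$ is the coefficient of $\varepsilon$ in $f(\Pi)=a\,\Omega(N)$. For $X\subseteq\Pi$, the definitions give
\begin{align}
f(X)&=\sum_\tau g^{\mu^i}(\tau)&&\text{if }\star\notin X,\label{eq:without}\\
f(X)&=f(X\setminus\{\star\})+\varepsilon\sum_{\tau\text{ extends }\sigma}g^\mu(\tau)&&\text{if }\star\in X,\label{eq:with}
\end{align}
where in both sums $\tau$ ranges over the labelings of the ports that equal $i$ outside $\widehat X$.

\medskip\noindent\emph{The family $\cX$.}
Let $Y\subseteq N$ be connected with $d_H(Y)\leq k$ and $Y\cap\Pi\neq\emptyset$. If $\star\in Y$, then $\widehat Y$ is a $(B,P,k)$-set of $G[W]$. Otherwise $Y$ is a $(\{u\},P,k)$-set of $G[W]$ for some port $u\in\Pi\setminus\{\star\}$. Claim~\ref{cl:mimic} applies in both cases, in the second one with $J=\emptyset$. So the ports in $\widehat Y$ all lie in one member of the corresponding cover in $\widehat H_W$, where $B$ is replaced by the set of vertices that meet it.

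We compute the cover for $B$ by Proposition~\ref{prop:imp}, in $2^{O(k)}|\cP_W|$ steps. By~\eqref{eq:few}, a $(\{u\},P,k)$-set of $\widehat H_W$ has $2^{O(k)}$ vertices, so Lemma~\ref{lem:local} computes the cover for each port $u$ in $2^{O(k)}$ steps. Let $\cX$ consist of $\emptyset$, the subsets of $\Pi\setminus\{\star\}$ that lie in a member of the cover of some port, and the sets $X\subseteq\Pi$ containing $\star$ for which $X\setminus\{\star\}$ lies in a member of the cover for $B$. Duplicates are removed by radix sort.

This family satisfies the hypothesis of Lemma~\ref{lem:product}. By~\eqref{eq:few}, $\widehat X$ contains at most $q$ ports for every $X\in\cX$. Thus $\cX$ has $2^{O(k)}|\cP_W|$ members, and only $2^{O(k)}$ of them contain $\star$.

\medskip\noindent\emph{The running time.}
Let $\tau_0$ give the label $i$ to all ports. For a child $C$, every component of $G[C]$ meets $\partial C$. So $\tab^{\mu^i}_C(\tau_0|_{\partial C})$ is $\prod_{v\in C}a_v(i)$ times an element of $1+\mm$. Likewise, every $f(X)$ is $a$ times an element of $1+\mm+\varepsilon R$. The inverses of the products of vertex weights are computed bottom-up, and so all these elements can be inverted by a geometric series with $k+2$ terms.

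We compute $g^{\mu^i}(\tau_0)$ once. A term of~\eqref{eq:without} differs from it only in the factors of at most $|X|$ children and $3|X|$ links. Hence $\Phi(X)$ takes $r^{O(k)}$ steps for each $X\in\cX$ with $\star\notin X$. For the $2^{O(k)}$ other members we evaluate~\eqref{eq:with} directly, in $r^{O(k)}|\cP_W|$ steps. Lemma~\ref{lem:product} now gives $f(\Pi)$, and with it the entry, in $r^{O(k)}|\cP_W|$ steps. Since $\sum_W|\cP_W|<2n$, the theorem follows.
\end{proof}

\section{Further research}\label{sec:further}

The main remaining question is whether \la\ can be solved in $2^{O(w)}|I|^{O(1)}$ steps for unbounded $r$. We have neither proved nor refuted this. The difficulty is present even when every edge is crossing, so that no decomposition along small cuts can help.

\begin{observation}
If \la\ can be solved in $2^{O(w)}|I|^{O(1)}$ steps, then constraint satisfaction instances with $p$ binary constraints over a domain $D$ with $|D|\leq\sqrt p$ can be solved in $2^{O(p)}$ steps.
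\end{observation}

\begin{proof}
Use the boxes $D\cup(D^2\times\{1,2\})$. Every variable becomes a vertex with list $D$. A constraint $(u,v)\in\rho$ becomes a path $u,c,c',v$ with $\lambda(c)=\rho\times\{1\}$ and $\lambda(c')=\rho\times\{2\}$. Guess for all $(a,b)\in D^2$ the number $p_{ab}$ of constraints whose variables take the values $(a,b)$. There are at most $2^{p+|D|^2}\leq4^p$ guesses. Let $\alpha$ equal $p_{ab}$ on the three pairs of consecutive boxes in the sequence $a,(a,b,1),(a,b,2),b$, and $0$ elsewhere. Then $w=3p$, and the solutions of \la\ are exactly the satisfying assignments that agree with the guess.
\end{proof}

We know of no such algorithm for constraint satisfaction, where exhaustive search takes $2^{O(p\log p)}$ steps. A second question is whether the construction of Subsection~\ref{sec:skeleton} extends to vertex separators. A $k$-lean tree decomposition in $2^{O(k)}m$ steps is named in~\cite{ALLS} as the ideal goal in that setting, whereas our argument relies on edge cuts and on the reduction to subcubic graphs.

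\end{document}
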